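\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\a{\alpha}
\def\s{\sigma}
\def\t{\tau}
\def\eps{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Sn{\mathbf{S}_n}
\def\Zz{\mathbf{Z}/2\mathbf{Z}}
\def\Tr{\mathrm{Tr}}
\def\STr{\mathrm{STr}}

\begin{document}

\title{Second quantization by cutting and joining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kaufmann's theorem that the $n$--th tensor power of a
Frobenius algebra extends to a symmetric group twisted Frobenius algebra,
uniquely up to discrete torsion and a choice of parity. Transpositions act on
the twisted sectors from the left and from the right by cutting and joining
cycles. These two actions commute, and this produces the multiplication. Any
other multiplication changes the two actions by scalars, and the same argument
applied to the scalars produces the discrete torsion.
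\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The additive structure of the orbifold symmetric power of a commutative
Frobenius algebra $A$ is easy to write down. There is a sector for each
permutation, and it has one tensor factor $A$ for each cycle. The problem is to
find the multiplications on the sum of the sectors that are graded by the
symmetric group.

Kaufmann \cite{K2} solved it for irreducible graded $A$: {\em the sectors carry
the structure of an $\Sn$--twisted Frobenius algebra, and this structure is
unique up to a twist by a discrete torsion in $Z^2(\Sn,k^*)$ and a choice of
parity in $\Zz$}. Summing over $n$ then gives a canonical second quantization of
$A$. Our purpose is to give a simpler proof of this theorem.

Several proofs of existence are known. Lehn and Sorger \cite{LS} define the
product by a formula involving powers of the Euler class, and prove
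associativity by comparing the exponents on the orbits of three permutations.
The proof in \cite{K2} makes a similar comparison within a theory of
intersection Frobenius algebras. For cohomology rings there is also the
geometric construction of \cite{FG}. Barmeier and Schweigert \cite{BS} evaluate
the topological field theory of $A$ on covering surfaces. This rests on the
correspondence between Frobenius algebras and field theories and on its
equivariant version \cite{T,MS}. For uniqueness we know only the proof in
\cite{K2}, which is reviewed in \cite{K4}. It twists by Schur's cocycle, and
then normalizes first the group action and next the multiplication, by two
inductions with many cases.

We obtain both halves from one elementary lemma: two commuting families of
operators with a common cyclic vector are the left and right multiplications of
an associative algebra. For existence we apply it to the operators that cut and
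join cycles. For uniqueness we apply it to the scalars by which the operators of
a second multiplication differ from these. The resulting algebra is a twisted
group ring, and its cocycle is the required discrete torsion. The proof needs no
genus count, no field theory, no presentation of $\Sn$ and no knowledge of its
Schur multiplier.

The lemma is a classical device. We take it from the construction of Hecke
algebras in \cite[Ch.~IV, \S2, Exercises]{B} and \cite[Ch.~7]{H}, with all
transpositions in place of the simple reflections. Cutting and joining are
classical as well, see \cite{GJ,LS}. From \cite{K2} we keep the idea of reducing
to products with a transposition, the observation that such products cannot
vanish, and the degree argument for the trace axiom. The twists are those of
\cite{K2,K3}. Everything that we use is proved below.

In \S1 we recall twisted Frobenius algebras and discrete torsion, and in \S2 the
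additive data. \S3 contains the lemma and the commutation of the cut and join
operators. In \S4 we prove the theorem and compare our product with that of
\cite{LS}. Two appendices, which the theorem does not need, show how to dispense
with the grading.

\section*{Notation}

The ground field $k$ is arbitrary, and $n\geq2$. The unit of a group is $e$, we
put $[g,h]=ghg^{-1}h^{-1}$, and cocycles satisfy $\a(e,g)=\a(g,e)=1$. The {\em
cycles} of $\s\in\Sn$ are its orbits on $\bar n=\{1,\dots,n\}$, fixed points
included, and $|\s|$ is $n$ minus their number. The letters $\t,s,t$ always
denote transpositions. The {\em points} of $(ij)$ are $i$ and $j$.

\section{Twisted Frobenius algebras and discrete torsion}

\subsection{Definition} (\cite{K1,K2})
Let $G$ be a finite group. A (super) {\em $G$--Frobenius algebra} is a finite
dimensional $G$--graded associative unital superalgebra $H=\bigoplus_gA_g$ with
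$A_e$ even, together with
\begin{itemize}
\item an action $\varphi$ of $G$ by even algebra automorphisms, with
$\varphi_g(A_h)=A_{ghg^{-1}}$,
\item a non--degenerate bilinear form $\eta$, with $\eta(A_g,A_h)=0$ for
$gh\neq e$,
\item a character $\chi:G\to k^*$.
\end{itemize}
Writing $\tilde x$ for the parity of $x$ and $l_c$ for left multiplication by
$c$, one requires:
\begin{itemize}
\item[(F1)] $xy=(-1)^{\tilde x\tilde y}\varphi_g(y)\,x$ for $x\in A_g$;
\item[(F2)] $\eta(xy,z)=\eta(x,yz)$ and $\varphi_g^*\eta=\chi_g^{-2}\eta$;
\item[(F3)] $\varphi_g|_{A_g}=\chi_g^{-1}\,\mathrm{id}$;
\item[(F4)] $\chi_h\STr(l_c\varphi_h|_{A_g})
=\chi_{g^{-1}}\STr(\varphi_{g^{-1}}l_c|_{A_h})$ for $c\in A_{[g,h]}$.
\end{itemize}

\subsection{Lemma}\label{twist}
{\em Let $H$ be a purely even $G$--Frobenius algebra with $\chi=1$. Let
$\a\in Z^2(G,k^*)$, and let $g\mapsto\tilde g$ be a homomorphism $G\to\Zz$. Give
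$A_g$ the parity $\tilde g$, and for $x\in A_g$, $y\in A_h$ put
\begin{align*}
x\circ y&=\a(g,h)\,xy, &
\varphi'_g(y)&=(-1)^{\tilde g\tilde h}\frac{\a(g,h)}{\a(ghg^{-1},g)}\,\varphi_g(y),\\
\eta'(x,y)&=\eta(x\circ y,1), & \chi'_g&=(-1)^{\tilde g}.
\end{align*}
This is again a $G$--Frobenius algebra.}

{\bf Proof.} Let $k^\a[G]$ be the twisted group ring, with
$\hat g\hat h=\a(g,h)\widehat{gh}$. The new algebra is the subalgebra
$\bigoplus_hA_h\otimes\hat h$ of $H\otimes k^\a[G]$. Up to the sign
$(-1)^{\tilde g\tilde h}$, the map $\varphi'_g$ is $\varphi_g$ tensored with
conjugation by $\hat g$. So $\varphi'$ is an action by automorphisms and
(F1)--(F3) hold. Both sides of (F4) get multiplied by
$(-1)^{\tilde g+\tilde h+\tilde g\tilde h}\lambda$, where $\lambda$ is defined
by $\widehat{[g,h]}\,\hat h\hat g=\lambda\,\hat g\hat h$. \qed

One calls $\a$ the {\em discrete torsion}. For $G=\Sn$ and $\tilde\s=p|\s|$ with
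$p\in\Zz$, we denote the new algebra by $H^{\a,p}$.

\section{The additive data}

\subsection{Assumption}\label{assumption}
$A$ is a commutative Frobenius algebra, with counit $\eps$ and metric
$\eps(ab)$. As in \cite{K2} it is graded and irreducible of degree $d$. This
means that the degrees are non--negative, $A^0=k$, and $\eps$ vanishes in all
degrees other than $d$.

\subsection{The sectors}
For $\s\in\Sn$ let $A_\s$ be the tensor product of copies of $A$ indexed by the
cycles of $\s$. Let $1_\s$ be its unit and $\eps_\s$ its counit. Put
$$
T=A_e=A^{\otimes n},\qquad H=\bigoplus_{\s\in\Sn}A_\s .
$$
Multiplying the factors that lie in the same cycle gives a surjection of
algebras $T\to A_\s$. Thus $A_\s=T1_\s$ is a cyclic $T$--module. The group $\Sn$
permutes the factors of $T$, and it acts on $H$ by relabelling cycles. For
$a\in T$, this action and the shifted degree are given by
$$
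\varphi_g(a1_\s)=g(a)1_{g\s g^{-1}},\qquad
\deg(a1_\s)=\deg a+\tfrac d2|\s| .
$$

\subsection{Definition}\label{compatible}
An $\Sn$--Frobenius algebra structure $(*,\varphi',\eta',\chi')$ on
$H=\bigoplus A_\s$ is {\em compatible} if for all $a\in T$:
\begin{itemize}
\item[(C1)] $a*x=ax$ for $x\in H$, and each $1_\s$ is even or odd;
\item[(C2)] $\varphi'_g(a1_\s)=\varphi_{g,\s}\,g(a)1_{g\s g^{-1}}$ with
$\varphi_{g,\s}\in k^*$;
\item[(C3)] $\eta'(a1_\s,1_{\s^{-1}})=c_\s\,\eps_\s(a1_\s)$ with $c_\s\in k^*$
and $c_e=1$;
\item[(C4)] $*$ is homogeneous for the shifted degree.
\end{itemize}
It is {\em normalized} if all $c_\s=1$, and $1_\s*1_\t=1_{\s\t}$ whenever
$|\s\t|=|\s|+1$.

\subsection{Remark}
The compatible structures with all $c_\s=1$ are the graded special
$\Sn$--Frobenius algebras with the reconstruction data of \cite{K2}. We allow
other values because discrete torsion rescales the metrics of the twisted
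sectors.

\section{Commuting operators}

\subsection{Lemma}\label{operators}
{\em Let $M$ be a module over a commutative ring $K$, and let $1\in M$. Let
$(L_i)$ and $(R_j)$ be families of endomorphisms of $M$ with $L_iR_j=R_jL_i$.
Suppose that the unital $K$--algebras $\mathcal L$ and $\mathcal R$ which they
generate satisfy $\mathcal L1=\mathcal R1=M$. Then $M$ has a unique structure of
associative $K$--algebra with unit $1$ in which each $L_i$ is left
multiplication by $L_i1$. In it $R_j$ is right multiplication by $R_j1$.}

{\bf Proof.} The map $\mathcal L\to M$, $X\mapsto X1$, is onto. It is injective,
because $X1=0$ implies $XM=X\mathcal R1=\mathcal RX1=0$. Transporting the product
of $\mathcal L$ to $M$ gives $(X1)m=Xm$, and any product as in the statement
must obey this formula. Finally $R_j(X1)=X(R_j1)=(X1)(R_j1)$. \qed

\subsection{Cuts and joins}\label{steps}
A {\em $\t$--step} is a passage from $\s$ to $\pi=\t\s$ or to $\pi=\s\t$. If the
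points of $\t$ lie in different cycles of $\s$, these two cycles merge. Then
$|\pi|=|\s|+1$, and the step is a {\em join}. Otherwise their common cycle
splits in two, with one point of $\t$ in each part. Then $|\pi|=|\s|-1$, and the
step is a {\em cut}. In both cases the other cycles do not change. The reverse
of a cut is a join. Hence every $\s$ is reached from $e$ by $|\s|$ joins on the
left, and also by $|\s|$ joins on the right.

Let $\mu:A\otimes A\to A$ be the multiplication and $\check\mu$ its adjoint.
Both are non--zero and $A\otimes A$--linear. The map $\check\mu$ has degree $d$
and satisfies $(\eps\otimes\eps)\check\mu=\eps$, and the tensor
$\Delta=\check\mu(1)$ is symmetric. Let $\Delta_\t\in T$ be $\Delta$ placed at
the two points of $\t$.

To a join we attach the map $A_\s\to A_\pi$ that applies $\mu$ to the two
merging factors. To a cut we attach the map that applies $\check\mu$ to the
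splitting factor. These maps are $T$--linear, and
\begin{equation}\label{rule}
1_\s\longmapsto
\begin{cases}
1_\pi&\text{for a join,}\\
\Delta_\t1_\pi&\text{for a cut.}
\end{cases}
\end{equation}
Both maps are non--zero and raise the shifted degree by $d/2$, and the map of a
cut preserves counits. The steps $\s\to\t\s$ together define an operator $L_\t$
on $H$. The steps $\s\to\s\t$ define an operator $R_\t$.

\subsection{Proposition}\label{square}
{\em $L_sR_t=R_tL_s$ for all transpositions $s$ and $t$.}

{\bf Proof.} It suffices to evaluate on $1_\s$. Put $\pi=s\s t$. The two sides
follow the routes $\s\to\s t\to\pi$ and $\s\to s\s\to\pi$. Each route yields
$1_\pi$, times $\Delta_s$ if its $s$--step is a cut, and times $\Delta_t$ if its
$t$--step is a cut. The number of cuts on a route is determined by
$|\pi|-|\s|$. So there is nothing to prove unless $s$ is the only cut on one
route and $t$ is the only cut on the other. In that case we must show that
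$\Delta_s1_\pi=\Delta_t1_\pi$.

The two $t$--steps end at $\pi$ and at $\s t=s\pi$, and exactly one of them is a
join. So the points of $t$ share a cycle in exactly one of $\pi$ and $s\pi$. A
cycle of $\pi$ that contains no point of $s$ is also a cycle of $s\pi$, and
therefore it contains no point of $t$. The same holds with $s$ and $t$
exchanged, since the two $s$--steps end at $\pi$ and at $s\s=\pi t$. Thus $s$
and $t$ meet the same one or two cycles of $\pi$. As $\Delta$ is symmetric,
$\Delta_s1_\pi=\Delta_t1_\pi$. \qed

\section{Second quantization}

\subsection{The multiplication}
Every $1_\s$ is obtained from $1_e$ by joins, on either side. By Proposition
\ref{square}, Lemma \ref{operators} therefore applies to the $T$--module $H$. It
makes $H$ an associative $T$--algebra with unit $1_e$, in which
$$
1_\t x=L_\t x,\qquad x1_\t=R_\t x .
$$
From now on juxtaposition denotes this product. If $\s=\t_1\cdots\t_m$ with
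$m=|\s|$, then $1_\s=1_{\t_1}\cdots1_{\t_m}$. Hence $T$ and the $1_\t$ generate
$H$, and the product respects both the group grading and the shifted degree.
From \ref{steps} we also have
\begin{equation}\label{nonzero}
1_\t1_\s\neq0,\qquad 1_\s1_\t\neq0\qquad\text{for all }\s\text{ and }\t .
\end{equation}
Extend $\eps_e$ by zero on the twisted sectors and put $\eta(x,y)=\eps_e(xy)$.

\subsection{Proposition (Existence)}\label{existence}
{\em With this product, $\varphi$, $\eta$ and $\chi=1$, the space $H$ is a
purely even $\Sn$--Frobenius algebra. It is compatible and normalized.}

{\bf Proof.} By (\ref{rule}) we have $\varphi_gL_\t=L_{g\t g^{-1}}\varphi_g$. So
$\varphi_g(xy)=\varphi_g(x)\varphi_g(y)$ holds for $x=1_\t$. It also holds for
$x\in T$, and hence for all $x$. Axiom (F3) holds because $\s$ preserves each of
its cycles.

If (F1) holds for $x$ and for $x'$, with $y$ arbitrary, then it holds for $xx'$.
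It holds for $x\in T$, since $T$ is central. For $x=1_\t$, note that
$1_\t1_\s=1_{\t\s\t}1_\t$ by (\ref{rule}), because $|\t\s\t|=|\s|$. Since
$a1_\t=\t(a)1_\t$ for $a\in T$, we get
$1_\t\,a1_\s=\varphi_\t(a1_\s)\,1_\t$.

Axiom (F2) follows from associativity and the invariance of $\eps_e$. Right
multiplication by $1_{\s^{-1}}$ leads from $A_\s$ to $A_e$ in $|\s|$ steps.
These must all be cuts, so they preserve counits. Therefore
$$
\eta(a1_\s,b1_{\s^{-1}})=\eps_\s(ab1_\s)\qquad(a,b\in T).
$$
Thus $\eta$ is non--degenerate and (C3) holds with $c_\s=1$. The other
conditions of \ref{compatible} hold by construction.

It remains to check (F4). Suppose $d>0$. If $c$ has positive shifted degree,
both operators raise degrees and both traces vanish. This leaves the case
$[g,h]=e$, $c=1_e$. Here $\varphi_h$ permutes the tensor factors of $A_g$.
Counting fixed basis tensors shows that its trace is $(\dim A)^m$, where $m$ is
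the number of orbits of $\la g,h\ra$ on $\bar n$. The same is true of
$\varphi_{g^{-1}}$ on $A_h$. If $d=0$, then $A=k$, $\Delta$ is a scalar, and we
may take $c=1_{[g,h]}$. On each side $l_c$ leads from a permutation to a
conjugate one, so half of its $|[g,h]|$ steps are cuts. Both traces equal
$\Delta^{|[g,h]|/2}$. \qed

\subsection{Proposition (Uniqueness)}\label{uniqueness}
{\em Every compatible structure is equal to some $H^{\a,p}$.}

{\bf Proof.} Let $(*,\varphi',\eta',\chi')$ be compatible. By (C1) and (F1) the
product $*$ is $T$--bilinear. By (F2) and (C3) we have
$\eta'(x,y)=\eps_e(x*y)$. So (C3) says that
$\eps_e(a1_\s*1_{\s^{-1}})=c_\s\eps_e(a1_\s1_{\s^{-1}})$ for all $a\in T$, that
is,
\begin{equation}\label{inverse}
1_\s*1_{\s^{-1}}=c_\s\,1_\s1_{\s^{-1}} .
\end{equation}

{\sc The scalars.} Let $\s\to\t\s$ be a join. By (C4), $1_\t*1_\s=u1_{\t\s}$
with $u\in k$. Multiply by $1_\t$ on the left and use (\ref{inverse}):
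$$
u\,(1_\t*1_{\t\s})=c_\t\,1_\t1_\t1_\s=c_\t\,1_\t1_{\t\s}\neq0 .
$$
Hence $u\neq0$ and $1_\t*1_{\t\s}=(c_\t/u)\,1_\t1_{\t\s}$. Every cut is the
reverse of a join, and the same argument works on the right. So for all $\s$ and
$\t$ there are scalars $u(\t,\s),v(\s,\t)\in k^*$ with
\begin{gather*}
1_\t*1_\s=u(\t,\s)\,1_\t1_\s,\qquad 1_\s*1_\t=v(\s,\t)\,1_\s1_\t,\\
u(\t,\t\s)\,u(\t,\s)=c_\t .
\end{gather*}

{\sc The cocycle.} On the vector space $M$ with basis $\hat\s$, $\s\in\Sn$,
define
$$
U_\t\hat\s=u(\t,\s)\,\widehat{\t\s},\qquad
V_\t\hat\s=v(\s,\t)\,\widehat{\s\t}.
$$
We claim that $D=U_sV_t-V_tU_s$ vanishes. The equation
$1_s*(1_\s*1_t)=(1_s*1_\s)*1_t$ reads
$$
u(s,\s t)\,v(\s,t)\;1_s1_\s1_t=v(s\s,t)\,u(s,\s)\;1_s1_\s1_t .
$$
If $\s\to s\s$ is a join, then $1_s1_\s1_t=1_{s\s}1_t\neq0$ by (\ref{nonzero}),
and so $D\hat\s=0$. Since $U_s^2=c_s$ is a scalar, $DU_s=-U_sD$, and so
$D\widehat{s\s}=0$ as well. Every permutation is one of the two ends of such a
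join, which proves the claim.

Lemma \ref{operators} now makes $M$ an associative algebra with unit $\hat e$,
in which $U_\t$ is left multiplication by $U_\t\hat e=\hat\t$. If
$\s=\t_1\cdots\t_m$, then $\hat\s$ is a non--zero multiple of
$\hat\t_1\cdots\hat\t_m$. Therefore
$$
\hat\s\hat\pi=\a(\s,\pi)\,\widehat{\s\pi}\qquad\text{with }\a(\s,\pi)\in k^*,
$$
and the associativity of $M$ says that $\a\in Z^2(\Sn,k^*)$. As
$\a(\t,\s)=u(\t,\s)$, left multiplication by $1_\t$ is the same operator for $*$
and for the $\a$--twisted product of $H$. The $1_\t$ generate both
$T$--algebras, so the two products are equal.

{\sc The remaining structure.} The action $\varphi'$ is even and all
transpositions are conjugate, so the $1_\t$ have a common parity $p$. Then $1_\s$
has parity $p|\s|$. By (F1),
$$
1_\t*1_\s=(-1)^{p|\s|}\varphi_{\t,\s}\;1_{\t\s\t}*1_\t .
$$
The left side is non--zero, so $*$ and $p$ determine the $\varphi_{\t,\s}$, and
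hence $\varphi'$ by (C2). They then determine $\chi'$ by (F3), and
$\eta'(x,y)=\eps_e(x*y)$. The structure $H^{\a,p}$ is compatible and has the
same product and parity, so it is the given one. \qed

\medskip
The two propositions yield the theorem of \cite{K2}.

\subsection{Theorem}\label{main}
{\em Let $A$ be as in \ref{assumption}.
\begin{itemize}
\item[i)] The map $(\a,p)\mapsto H^{\a,p}$ is a bijection from
$Z^2(\Sn,k^*)\times\Zz$ onto the set of compatible $\Sn$--Frobenius algebra
structures on $\bigoplus_\s A_\s$.
\item[ii)] For each parity $p$ exactly one of them is normalized, namely
$H^{1,p}$. The two normalized structures have the same multiplication and
metric, and
$$
\varphi_{\s,\pi}=(-1)^{p|\s||\pi|},\qquad\chi_\s=(-1)^{p|\s|}.
$$
\item[iii)] Up to rescaling the generators $1_\s$, the compatible structures are
classified by $H^2(\Sn,k^*)\times\Zz$.
\end{itemize}}

{\bf Proof.} By Proposition \ref{existence} and Lemma \ref{twist} each
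$H^{\a,p}$ is compatible, with $c_\s=\a(\s,\s^{-1})$. By Proposition
\ref{uniqueness} there are no others. The structure determines $p$, and by
(\ref{nonzero}) it determines the values $\a(\s,\t)$. These values determine
$\a$, because the $\hat\t$ generate $k^\a[\Sn]$. This proves i).

If $H^{\a,p}$ is normalized, then $\a(\t,\t)=1$, and $\a(\s,\t)=1$ for joins. The
cocycle identity $\a(\s,\t)\a(\s\t,\t)=\a(\t,\t)$ extends this to cuts, so
$\a=1$. This proves ii). A rescaling $1_\s\mapsto\lambda_\s1_\s$ with
$\lambda_e=1$ multiplies $\a(\s,\pi)$ by
$\lambda_\s\lambda_\pi/\lambda_{\s\pi}$, which gives iii). \qed

\subsection{Definition} (\cite{K2})
The {\em second quantization} of $A$ is the sum over all $n$ of the algebras
$H^{1,0}$, with $k$ and $A$ as the terms for $n=0$ and $n=1$. The sum of the
algebras $H^{1,1}$ is its super--symmetric version.

\subsection{Remark}
For $k=\mathbf C$ and $n\geq4$ the group $H^2(\Sn,k^*)$ in iii) is $\Zz$, by
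Schur \cite{S}. The proof makes no use of this.

\subsection{Comparison with the formula of Lehn and Sorger}
In \cite{LS} the product of $x\in A_\s$ and $y\in A_\pi$ is formed in three
stages. On each orbit $B$ of $\la\s,\pi\ra$ one multiplies all factors of $x$
and $y$. One then multiplies by the Euler class $\mu(\Delta)$ raised to the power
$$
\tfrac12\bigl(|B|+2-|\la\s\ra\backslash B|-|\la\pi\ra\backslash B|
-|\la\s\pi\ra\backslash B|\bigr).
$$
Finally one comultiplies onto the cycles of $\s\pi$ in $B$. When $\s$ is a
transposition all these exponents vanish, and the recipe reduces to
(\ref{rule}). Lehn and Sorger prove that their product is associative, so it
agrees with ours by the uniqueness in Lemma \ref{operators}. Our proof of
Theorem \ref{main} neither uses nor rederives this closed formula.

\renewcommand{\thesection}{A}
\setcounter{subsection}{0}
\section*{Appendix A}

Apart from (C4), Proposition \ref{existence} used the grading only for the trace
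axiom. The following shows that $H$ is an $\Sn$--Frobenius algebra for every $A$.

\subsection{Proposition}
{\em Axiom {\rm(F4)} holds in $H$ for every commutative Frobenius algebra $A$.}

{\bf Proof.} Put $\kappa=[g,h]$, $E=\mu(\Delta)$, and $c=a1_\kappa$ with
$a=a_1\otimes\dots\otimes a_n$. For an orbit $B$ of $\la g,h\ra$ let $\kappa_B$
be the restriction of $\kappa$ to $B$. We show that
$$
\Tr(l_c\varphi_h|_{A_g})=\prod_B\eps\Bigl(E^{1+|\kappa_B|/2}\prod_{i\in B}a_i\Bigr).
$$
This suffices. Indeed the other side of (F4) equals
$\Tr(l_c\varphi_{g^{-1}}|_{A_{ghg^{-1}}})$, and the pair $(ghg^{-1},g^{-1})$ has
the same commutator and the same orbits as $(g,h)$.

Left multiplication by $1_\kappa$ is a chain of steps from $hgh^{-1}$ to $g$, of
which $|\kappa_B|$ lie in $B$. Half of these are cuts, since both ends have
equally many cycles in $B$. Let $w$ be the product of the $\Delta_\t$ over all
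the cuts. Then $l_c\varphi_h(b1_g)=aw\,h(b)1_g$ for $b\in T$. Choose a point
$i_C$ in each cycle $C$ of $g$, and compute the trace with dual bases of $A$
placed at these points. The result is
$$
\eps_g\Bigl(aw\prod_C\Delta_{h(i_C),i_C}\,1_g\Bigr),
$$
where $\Delta_{i,j}=\Delta_{(ij)}$ for $i\neq j$, and $\Delta_{i,i}$ is $E$
placed at $i$.

Regard all the factors $\Delta$ as edges of a graph whose vertices are the
cycles of $g$. Let $S\subset\bar n$ be the union of the cycles in one component.
Undoing a join splits a cycle, and undoing a cut merges two cycles along an
edge. Going backwards through the chain, we see that $S$ is also a union of
cycles of $hgh^{-1}$. If $C\subset S$, the cycle $h(C)$ of $hgh^{-1}$ contains
$h(i_C)\in S$, so $h(C)\subset S$. Thus $S$ is stable under $g$ and $h$. As no
edge leaves an orbit, the components are the orbits $B$.

The component $B$ has $|\kappa_B|/2$ more edges than vertices. Since
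$(\eps\otimes\eps)(x\Delta)=\eps(\mu(x))$, contracting an edge with distinct
ends does not change the value. Contracting a spanning tree leaves
$1+|\kappa_B|/2$ loops, and each of them contributes $E$. \qed

\renewcommand{\thesection}{B}
\setcounter{subsection}{0}
\section*{Appendix B}

Proposition \ref{uniqueness} used (C4) only to see that the coefficient of a
join is a scalar. This is automatic under the hypotheses below, which include
\ref{assumption} in characteristic $0$. Together with Appendix A, it follows
that under these hypotheses Theorem \ref{main} holds with (C4) omitted.

\subsection{Proposition}
{\em Let $A$ be a commutative Frobenius algebra which is local with residue
field $k$, and let $\mathrm{char}\,k\neq2$. In any structure satisfying
{\rm(C1)--(C3)} we have $1_\t*1_\s\in k1_{\t\s}$ for every join $\s\to\t\s$, and
likewise on the right.}

{\bf Proof.} Write $\sim$ for equality up to a factor in $k^*$. Put $\pi=\t\s$
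and $1_\t*1_\s=u1_\pi$ with $u\in T$. The points of $\t$ lie in different cycles
of $\s$. Reflecting each cycle suitably, we find a permutation $g$ that fixes
both points, preserves each cycle of $\s$, and satisfies $g\s g^{-1}=\s^{-1}$.
Then $h=\t g$ preserves each cycle of $\pi$, and $h\pi h^{-1}=\pi^{-1}$. Applying
$\varphi'_h$ and then (F1) gives
$$
u1_{\pi^{-1}}\sim1_\t*1_{\t\s^{-1}\t}\sim1_{\s^{-1}}*1_\t .
$$
Since $T$ is central, (\ref{inverse}) now gives
$$
u^2\,1_\pi1_{\pi^{-1}}\sim1_\t*1_\s*1_{\s^{-1}}*1_\t
\sim1_\t1_\s1_{\s^{-1}}1_\t=1_\pi1_{\pi^{-1}} .
$$
As $\eta$ is non--degenerate, the image of $u^2$ in the local algebra $A_\pi$ is
a non--zero scalar. Write the image of $u$ as $u_0+m$, with $u_0\in k$ and $m$
nilpotent. Then $u_0\neq0$ and $m(2u_0+m)=0$, so $m=0$. The statement on the
right follows from $1_\s*1_\t\sim1_\t*1_{\t\s\t}$. \qed

\end{document}
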